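# A Simple Proof of the Work and Span Bounds for ρ-Stepping

Claude

*Autonomous unpublished manuscript*

## Abstract

The ρ-Stepping algorithm of Dong, Gu, Sun and Zhang solves the single-source shortest-path (SSSP) problem in parallel by repeatedly relaxing the ρ nearest frontier vertices. On a $(k_\rho,\rho)$-graph it takes $O(k_n m\log\frac{n^2}{m\rho})$ work and $O(k_n n\log n/\rho)$ span, and the span drops to $O(k_\rho n\log n/\rho)$ if the graph is undirected. The known proof combines a lazily updated tournament tree, a concavity argument over batch sizes, a second dynamic data structure for finding the ρ-th key, and two separate step counts.

We give a short, self-contained proof that uses no priority queue. The next $t$ steps can extract only the first $O(t\rho)$ frontier vertices and the vertices that these steps update. A recursion that halves $t$ and scans unsorted arrays therefore achieves the work bound, and the logarithm in the bound is the recursion depth. One counting lemma gives both span bounds.

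## 1 Introduction

Let $G=(V,E,w)$ be a graph with $n$ vertices, $m$ edges and positive edge weights. The SSSP problem asks for the distance from a source $s$ to every vertex.

In practice, parallel SSSP is usually solved by Δ-Stepping [14] or a related algorithm that relaxes a batch of vertices in each step. In theory, Radius-Stepping [3] and the algorithm of Shi and Spencer [18] have provable bounds but need preprocessing. Dong, Gu, Sun and Zhang [8] introduced ρ-Stepping, which needs no preprocessing, is fast in their experiments, and has the bounds above [8, Thm. 3.1].

Their proof has several parts. The frontier is kept in a tournament tree with concurrent marking and deferred repair. The cost of a batch is bounded by counting ancestors in the tree, and the batches are summed by concavity. The tree does not supply the ρ-th key. That key is found by sampling when $\rho=\Omega(\sqrt n)$, and in general by a blocked search tree quoted from work that was then unpublished. Finally, the steps are counted by one argument for general graphs and by another for undirected graphs. We know of no other proof of the theorem.

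**Our approach.** A step extracts $O(\rho)$ vertices, and tentative distances never increase. Hence a frontier vertex that is not updated moves forward by only $O(\rho)$ places per step. To run $t$ steps, we keep the first $O(t\rho)$ vertices, recursively run $t/2$ steps, add the updated vertices, and recursively run the other $t/2$. Over the whole execution, each level of this recursion costs $O(k_nm)$. The same budget pays for rescanning all vertices once every $n^2/(m\rho)$ steps, so $O(\log\frac{n^2}{m\rho})$ levels suffice.

**Our contributions.** We prove all three bounds deterministically, for every ρ, assuming only parallel prefix sums and reductions. There are two simplifications.

- A four-line recursion on arrays replaces both dynamic data structures and the concavity argument (Sec. 4).
- One lemma counts the steps on directed and undirected graphs. The undirected bound then follows from a triangle inequality (Sec. 5). This part shortens and unifies ideas from [8].

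## 2 Preliminaries

**Computational Model.** As in [8], we measure work and span under binary forking [2], with two unit-cost atomic operations. WriteMin$(p,x)$ stores $x$ in $p$ if this decreases $p$. TestAndSet$(p)$ sets the bit $p$. Each reports whether it changed $p$. Prefix sums and reductions, and hence filtering and concatenation of arrays, take linear work and logarithmic span.

**Graph Notations.** The graph is simple and connected (ignoring directions), and $n\ge2$, so $m\ge n/2$. We write $d(x,y)$ for the distance from $x$ to $y$, and $d(v)=d(s,v)$. The *hop distance* $\hat d(x,y)$ is the least number of edges on a shortest path from $x$ to $y$. For each $v$ reachable from $s$, fix a shortest path $P_v$ from $s$ to $v$ with the fewest edges. Every subpath of $P_v$ is also a shortest path with the fewest edges, and $d(\cdot)$ strictly increases along $P_v$. We identify $P_v$ with its vertex set.

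**$(k,\rho)$-graph.** Let $1\le\rho\le n$. Let $r_\rho(x)$ be the ρ-th smallest of the distances $d(x,y)$, $y\in V$. Let $\bar r_k(x)=\min\{d(x,y):\hat d(x,y)>k\}$, with $\min\emptyset=\infty$.

**Definition 1** ([3]). $G$ is a *$(k,\rho)$-graph* if $r_\rho(x)\le\bar r_k(x)$ for every vertex $x$. The least positive integer $k$ with this property is $k_\rho$.

We use the definition only in the following form, for $y$ reachable from $x$:

$$\hat d(x,y)\ge k_\rho+2\quad\Longrightarrow\quad r_\rho(x)<d(x,y).\tag{1}$$

Indeed, the predecessor $y'$ of $y$ on a shortest path from $x$ has $\hat d(x,y')>k_\rho$, so $r_\rho(x)\le d(x,y')<d(x,y)$. For $\rho=n$ the conclusion of (1) is impossible. Hence

$$|P_v|\le k_n+2.\tag{2}$$

**Others.** Following [8], $\log x$ without a base means $1+\log_2(x+1)$. A *prefix* of a totally ordered set consists of its $j$ smallest elements for some $j$, stored in any order. "The first $j$ elements" means all of them if there are fewer than $j$.

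## 3 The ρ-Stepping Algorithm

The algorithm maintains tentative distances $\delta[v]\ge d(v)$ and a *frontier* $Q\subseteq V$. The frontier is ordered lexicographically by $(\delta[v],v)$, so labels break ties. A successful WriteMin on $\delta[v]$ *updates* $v$.

**Algorithm 1: ρ-Stepping.**

```
1  δ[·] ← ∞;  δ[s] ← 0;  Q ← {s}
2  while Q ≠ ∅:
3      X ← a prefix of Q with min(ρ,|Q|) ≤ |X| ≤ 2ρ
4      Step(X)

5  function Step(X):
6      Q ← Q \ X                                  // extract X
7      parallel for each edge (u,v) with u ∈ X:   // relax (u,v)
8          if WriteMin(δ[v], δ[u] + w(u,v)): add v to Q
9      return the list of updated vertices
```

The slack in Line 3 is also present in [8]. There the cost bounds are obtained with a threshold whose rank is within a constant factor of ρ, and between ρ and $3\rho$ in the deterministic version [8, App. B]. Appendix A shows that randomization removes the slack altogether.

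**Theorem 3.1 (Cost for ρ-Stepping [8]).** *On a $(k_\rho,\rho)$-graph $G$, ρ-Stepping computes all distances from $s$ deterministically in $O\left(k_nm\log\frac{n^2}{m\rho}\right)$ work and $O\left(\frac{k_nn\log n}{\rho}\right)$ span. For undirected $G$, the span is $O\left(\frac{k_\rho n\log n}{\rho}\right)$.*

Sec. 4 bounds the cost in terms of the numbers of steps and relaxations. Sec. 5 bounds these two numbers and proves the theorem.

## 4 Implementation Without a Priority Queue

### 4.1 Related Work

Lists of geometrically growing sizes, refilled by selection, appear in bucket and buffer heaps [4, 6], the parallel bucket heap [1], and partition-based heaps [5]. Our recursion stack holds lists of this kind. We need no buffers, rebalancing rules or potential function, because the rate of extraction is known in advance. Recursion over time is familiar from offline dynamic algorithms [10], and Duan et al. [9] recurse on shrinking parts of the frontier for sequential SSSP. Lem. 4.2 applies the merge-and-prune method for quantile summaries [12, 16], in its relative-error form [19].

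### 4.2 Recursive Implementation

We store $Q$ as an array of $n$ bits, and all lists as unsorted arrays. The sign $+$ denotes concatenation. For a list $C$, we write $C\cap Q$ for the list of its distinct members that are currently in $Q$. For a list $A$ of distinct elements, Select$(A,\ell)$ returns a prefix of $A$ whose size is between $\min(\ell,|A|)$ and $2\ell$. The parameter $b$ is a power of two with $1\le b\le4n$, chosen in Sec. 5.2.

**Algorithm 2: ρ-Stepping on arrays.**

```
1  δ[·] ← ∞;  δ[s] ← 0;  Q ← {s}
2  while Q ≠ ∅: Run(b, V)

3  function Run(t, C):    // runs t steps, returns the updated vertices
4      if t = 1: return Step(Select(C ∩ Q, ρ))
5      A ← Select(C ∩ Q, 2tρ)
6      U ← Run(t/2, A)
7      return U + Run(t/2, A + U)
```

If $Q$ becomes empty during a call, the remaining steps of that call do nothing.

**Theorem 4.1.** *Algorithm 2 performs an execution of Algorithm 1. Suppose this execution has $S$ steps and $R$ relaxations, and let $T=S+b$. Then the work is $O\left(nT/b+(\rho T+R)\log b\right)$ and the span is $O(T\log n)$.*

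The only subroutine we need is Select, which acts on a static array.

**Lemma 4.2 (Selection).** *On $N$ elements, Select can be computed deterministically in $O(N+1)$ work and $O(\log N)$ span.*

*Proof.* Let $F(x)$ be the number of elements that are at most $x$. We compute a nondecreasing step function $f$ with $F/2\le f\le F$, stored as the positions and heights of its jumps. If $N\le64$, take $f=F$. Otherwise, split the array evenly into $\lceil N^{1/3}\rceil$ parts, each of size at most $N^{3/4}$, and recurse on them in parallel. Add the resulting functions, and round every value down to its leading $1+\lceil\log_2\log_2N\rceil$ bits.

Rounding loses a factor of at most $1+1/\log_2N$ and leaves $O(\log^2N)$ jumps. The parts thus supply $O(N^{1/3}\log^2N)$ jumps in total. By comparing all pairs of these jumps, we can add and round in $O(N^{3/4})$ work and $O(\log N)$ span.

Along any branch of the recursion, the sizes $N_i>64$ satisfy $\log_2N_{i+1}\le\frac34\log_2N_i$. Hence the span is $O(\sum_i\log N_i)=O(\log N)$, and the work per element is $O(1+\sum_iN_i^{-1/4})=O(1)$. The total loss is a factor of at most $\exp(\sum_i1/\log_2N_i)\le e^{4/6}<2$.

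Finally, find the first jump $x$ with $f(x)\ge\ell$, and return all elements that are at most $x$. We have $F(x)\ge\ell$. Every $y<x$ has $F(y)\le2f(y)<2\ell$, so $F(x)\le2\ell$. If there is no such $x$, then $N<2\ell$ and we return everything. ∎

*Proof of Thm. 4.1.* We claim that

> whenever Run$(t,C)$ is called, $C$ contains the first $2t\rho$ vertices of $Q$.

This holds for $C=V$. Suppose it holds for a call with $t>1$. Then $A$ also contains the first $2t\rho$ vertices of $Q$, which gives the claim for Line 6. At Line 7, consider any $v\in Q$ outside $A+U$. Since $v\notin U$, it was in $Q$ at Line 5 with the same tentative distance. Since $v\notin A$, at least $2t\rho$ vertices of $Q$ preceded it then. The $t/2$ steps of Line 6 extracted at most $t\rho$ of these. The others still precede $v$, because tentative distances never increase. So $v$ is not among the first $t\rho$ vertices of $Q$, which proves the claim.

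For $t=1$, the claim says that $C\cap Q$ and $Q$ have the same first $2\rho$ vertices. Thus Line 4 extracts a prefix of $Q$ of the size that Algorithm 1 requires.

We turn to the cost. To form $C\cap Q$, each entry of $C$ that is in $Q$ applies TestAndSet to a scratch bit of its vertex. We keep the successful entries and then clear their bits. In Step, a prefix sum on the degrees gives each relaxation an output slot, and we keep the successful ones. So every operation takes work linear in the number of entries and edges it handles. All lists have length polynomial in $n$, so every operation has span $O(\log n)$. There are at most $T$ leaf calls and fewer than $2T$ calls in all, which gives the span bound.

Charge the $O(|C|+1)$ work of filtering $C$ and selecting from it to the caller. The main loop then pays $O(n)$ for each of its at most $T/b$ iterations. Now take a call with parameter $t$ whose steps perform $r$ relaxations. It selects at most $4t\rho$ vertices, and its lists of updated vertices have at most $r$ entries. So it pays $O(t\rho+r)$. The calls with a given $t$ partition the steps, so together they pay $O(\rho T+R)$. There are $1+\log_2b$ values of $t$. ∎

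## 5 Analysis for ρ-Stepping

The lemmas of this section hold whenever each step extracts a prefix of $Q$ with at least $\min(\rho,|Q|)$ vertices. In particular, they cover extracting exactly that many, or extracting all vertices tied at the threshold. They hold for every interleaving of the relaxations within a step.

### 5.1 Progress Along a Shortest Path

Between steps, call $v$ *settled* if $\delta[v]=d(v)$ and $v\notin Q$. A settled vertex cannot be updated, so it stays settled. Unreachable vertices are settled from the start. The *lead* of an unsettled vertex $v$ is the first unsettled vertex on $P_v$.

**Lemma 5.1 (Progress).** *The lead $u$ of an unsettled vertex is in $Q$ and has $\delta[u]=d(u)$, so extracting it settles it. Moreover, each vertex is extracted at most $k_n+2$ times.*

*Proof.* If $u=s$, then $\delta[u]=0$. Otherwise, the predecessor $p$ of $u$ on the path is settled. The vertex $p$ was put in $Q$ when $\delta[p]$ became $d(p)$, and a later step extracted it and relaxed $(p,u)$. In both cases $\delta[u]=d(u)$. Since $u$ is unsettled, $u\in Q$.

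If a step extracts $v$, it also extracts the lead $u$ of $v$, because either $u=v$ or $\delta[u]=d(u)<d(v)\le\delta[v]$. So every extraction of $v$ settles a new vertex of $P_v$, and (2) applies. ∎

In particular, $Q$ is empty exactly when all vertices are settled, so the output is correct.

For the analysis only, sort $V$ by $(d(v),v)$ and cut it into $\lceil n/\rho\rceil$ consecutive *blocks* of at most ρ vertices each. Let $h$ be the maximum of $|P_v\cap B|$ over all paths $P_v$ and blocks $B$.

**Lemma 5.2 (Number of steps).** *There are at most $h\lceil n/\rho\rceil$ steps.*

*Proof.* Suppose all blocks before $B$ are settled, and let $v\in B$ be unsettled. Its lead $u$ is unsettled and comes no later than $v$ in the sorted order, so $u\in B$. Any $z$ that precedes $u$ in $Q$ is unsettled and satisfies

$$(d(z),z)\le(\delta[z],z)<(\delta[u],u)=(d(u),u).$$

Hence $z\in B$ as well. So $u$ is among the first ρ vertices of $Q$, and the next step settles it.

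Each step thus settles a new vertex of $P_v\cap B$ until $v$ is settled. This holds for all $v\in B$ at once, so $B$ is settled within $h$ steps. ∎

### 5.2 Cost Bounds for General Graphs

*Proof of Thm. 3.1, general case.* Lem. 5.1 gives $R=O(k_nm)$. By (2) we have $h\le k_n+2$, so Lem. 5.2 gives $S=O(k_nn/\rho)$.

Let $b$ be the least power of two that is at least $\max\{1,n^2/(m\rho)\}$. Since $m\ge n/2$ and $\rho\le n$, we have $b\le4n/\rho$. Therefore $T=S+b=O(k_nn/\rho)$, and both $nT/b$ and $\rho T$ are $O(k_nm)$. By Thm. 4.1, the work is

$$O(k_nm\log b)=O\left(k_nm\log\frac{n^2}{m\rho}\right),$$

and the span is $O(T\log n)=O(k_nn\log n/\rho)$. ∎

### 5.3 Span Bound for Undirected Graphs

**Lemma 5.3.** *If $G$ is undirected, then $h\le2k_\rho+4$.*

*Proof.* Suppose $P_v$ has at least $2k_\rho+5$ vertices in a block $B$. Let $a$, $x$ and $c$ be the first, the $(k_\rho+3)$-th and the last of them. Both $a$ and $c$ have hop distance at least $k_\rho+2$ from $x$. By (1),

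$$r_\rho(x)<d(x,a)=d(x)-d(a)\qquad\text{and}\qquad r_\rho(x)<d(x,c)=d(c)-d(x).$$

Each of the ρ vertices $z$ nearest to $x$ satisfies $|d(z)-d(x)|\le d(x,z)\le r_\rho(x)$, and therefore $d(a)<d(z)<d(c)$. So $B$ contains these ρ vertices in addition to $a$ and $c$, which contradicts $|B|\le\rho$. ∎

*Proof of Thm. 3.1, undirected case.* Lems. 5.2 and 5.3, together with $b\le4n/\rho$, give $T=O(k_\rho n/\rho)$. By Thm. 4.1, the span is $O(k_\rho n\log n/\rho)$. ∎

### 5.4 Comparisons and Discussions

The table compares the two proofs, using the numbering of the full version of [8].

| Task | Proof in [8] | This proof |
|---|---|---|
| Maintaining the frontier | Lazy tournament tree and a cited bound on ancestor sets (Thm. 4.1, Lem. 4.2) | One recursion with one invariant |
| Summing the work | Concavity over batch sizes (Lem. 5.2) | The same cost on every level |
| Finding the threshold | Sampling for large ρ, or a second, cited dynamic structure (App. B) | Selection in a static array, proved in full |
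| Steps, general graphs | Separate counts of full and partial extractions (Thm. 5.3) | Lem. 5.2 |
| Steps, undirected graphs | An induction with four lemmas (Thm. 5.7) | The same Lem. 5.2, with Lem. 5.3 |

Lem. 5.1 reproves the extraction lemma of [8] by the same argument. The ideas of settling ρ vertices at a time, and of examining the nearest neighbors of an interior vertex of the path, come from their undirected analysis. That analysis in turn draws on [3, 18]. Isolating the quantity $h$ makes a separate directed count unnecessary, and the two-sided bound on $d(z)$ does the work of three of their lemmas.

The tournament tree remains the more general tool. It accepts arbitrary thresholds, and [8] uses it for other algorithms as well. Our recursion relies on each step extracting $O(\rho)$ vertices, and we make no claim about its speed in practice.

## 6 Related Work on Parallel SSSP

**Stepping algorithms.** The $(k,\rho)$-graphs were introduced to analyze Radius-Stepping [3]. Rocha Avila et al. [17] study the complexity of adding the fewest shortcuts that make a graph a $(k,\rho)$-graph. A blocked search tree of the kind invoked in [8, App. B] has since been published [7].

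**Bounds for arbitrary graphs.** Another line of work seeks tradeoffs that do not depend on hop parameters. For example, Hair et al. [13] obtain $O(n^{1+o(1)}t^2+m^{1+o(1)})$ work and $\tilde O(n/t)$ span on directed graphs. These results concern different algorithms, and we do not use them.

## A Extracting Exactly ρ Vertices

This appendix is not needed for Thm. 3.1. We show that the same bounds hold in expectation if every step must extract exactly $\min(\rho,|Q|)$ vertices. We use two published results.

- One trial of Floyd–Rivest selection on $N$ elements, in the form of [15, Sec. 3.3] (see also [11]), draws a random sample, filters the input $O(1)$ times, and sorts two arrays of size $O(N^{3/4})$. It either returns the element of the requested rank or reports failure. The failure probability is $O(N^{-1/4})$.
- Under binary forking, $M$ elements can be sorted in $O(M\log M)$ expected work, with span $O(c\log M)$ with probability at least $1-M^{-c}$ for every $c\ge1$ [2].

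Repeating trials until one succeeds therefore gives exact selection in $O(N)$ expected work and $O(\log N)$ expected span.

In Line 4 of Algorithm 2, use this to trim the output of Select, which has at most $2\rho$ vertices, to its first ρ vertices. The proofs of Thm. 4.1 and Sec. 5 are unchanged. The trimming adds $O(\rho T)$ expected work and $O(T\log n)$ expected span, both within the bounds of Thm. 3.1.
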